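\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T^d_n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[CLT in total variation for NESS]{CLT in total variation for NESS of a reaction-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c calves, Jara, Marinho and Menezes proved a central limit theorem (CLT) for the non-equilibrium stationary state (NESS) of a reaction-diffusion model, for smooth test functions, weak interactions and dimensions $d\le3$. We prove a CLT for the whole configuration, with no condition on the strength of the interaction. For $d\le7$ the NESS is close in total variation to an explicit discrete Gaussian measure. For $d\ge8$ no measure with pair interactions approximates it. More generally, for $k\ge2$ the logarithm of the density of the NESS is asymptotically a polynomial of degree $k$ if and only if $d<4\lfloor k/2\rfloor+4$. For $d\geq5$ we find the exact order of the error.
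\end{abstract}

\maketitle

\section{Introduction}

The invariant measure of an irreversible particle system, its non-equilibrium stationary state (NESS), is rarely given by a formula. Rigorous results usually concern macroscopic averages. Consider the reaction-diffusion model of De Masi, Ferrari and Lebowitz \cite{DFL} with a quadratic reaction term. Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} proved that smooth averages of the density satisfy a central limit theorem (CLT) under its NESS, with a limit that has long-range correlations. Their theorem requires $d\le3$ and a small interaction parameter $\lambda$.

In this article we ask whether the Gaussian limit describes the NESS itself, that is, the probabilities of individual configurations. We answer this question in every dimension and for every admissible $\lambda\neq0$. The answer is positive exactly when $d\le7$, and then we give an explicit formula and a rate in total variation. In higher dimensions many-body interactions appear, and we determine how many bodies are needed. The estimates also give the CLT of \cite{GJMM} without its two restrictions, and they disprove the conjecture made there on the scale of local equilibrium.

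The proof in \cite{GJMM} uses Yau's relative entropy method \cite{Yau} in the form of \cite{JM}, with a product reference measure. Discrete Gaussian reference measures were used for one-dimensional exclusion processes by Bodineau and Dagallier \cite{BD} and by Dagallier \cite{Da}. The effect of pair correlations on the entropy of a NESS was studied by Derrida, Lebowitz and Speer \cite{DLS}. Non-product reference measures also underlie recent work on critical reaction-diffusion models in dimension one \cite{DL,CLT}. Duality and correlation estimates for reaction-diffusion models go back to \cite{DFL}, and cumulant bounds for the equilibrium exclusion process are proved in \cite{EH}.

We do not guess a reference measure. We first bound all cumulants of the NESS by sums over trees. We then regress one occupation variable on polynomials of high degree in the others, and show that these regressions come from a potential. The vanishing of the entropy derivative at stationarity forces this potential to agree with the logarithm of the density of the NESS, up to any prescribed power of $1/n$.

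\subsection*{Outline}
Section \ref{s2} contains the model and the results. Section \ref{s3} proves the cumulant bounds, and Section \ref{s4} constructs the potential. The main results, including the lower bounds, are proved in Section \ref{s5}. Section \ref{s6} discusses what remains open. The appendix contains an estimate for finitely many exclusion particles.

\section{Model and statement of results}\label{s2}

Let $\T=\mathbb Z^d/n\mathbb Z^d$, and fix $a,b>0$ and $\lambda>-a$. For $\eta\in\{0,1\}^{\T}$, let $\eta^{x,y}$ be $\eta$ with the values at $x,y$ exchanged, and let $\eta^x$ be $\eta$ with the value at $x$ flipped. The generator is
\[
L_ng(\eta)=n^2\sum_{x\sim y}\big(g(\eta^{x,y})-g(\eta)\big)+\sum_xc_x(\eta)\big(g(\eta^x)-g(\eta)\big),
\]
where the first sum runs over the unordered nearest-neighbour bonds and
\[
c_x(\eta)=\Big(a+\frac{\lambda}{2d}\sum_{y:\,y\sim x}\eta_y\Big)(1-\eta_x)+b\eta_x .
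\]
The rates $c_x$ are bounded below by a positive constant. The NESS $\mu=\mu^n$ is the unique invariant probability measure, and it is translation invariant.

The polynomial $F(\rho)=(a+\lambda\rho)(1-\rho)-b\rho$ has a unique zero $\rho_*\in(0,1)$, and $F'(\rho_*)<0$. Let $\nu$ be the Bernoulli product measure of density $\rho_*$, and let $f=d\mu/d\nu$. Put
\[
\chi=\rho_*(1-\rho_*),\qquad \alpha=\lambda(1-\rho_*),\qquad\beta=a+b+\lambda\rho_*,\qquad m=\beta-\alpha=-F'(\rho_*).
\]
Since $m>0$ and $\alpha+\beta=a+b+\lambda>0$, we have $|\alpha|<\beta$.

\subsection*{Notation}
Let $\omega_x=(\eta_x-\rho_*)/\sqrt\chi$ and $\omega_A=\prod_{x\in A}\omega_x$. A \emph{polynomial of degree at most $k$} is a linear combination of the $\omega_A$ with $|A|\le k$. Every function can be written uniquely as $g=\nu_xg+\omega_x\partial_xg$, where $\nu_xg$ and $\partial_xg$ do not depend on $\eta_x$. The symbols $E$, $\Var$ and $\|\cdot\|_p$ refer to $\mu$, and $H(\cdot|\cdot)$ is relative entropy. Constants $c,C>0$ depend on $a,b,\lambda,d$ and on the degrees and exponents involved, but not on $n$. Throughout, $n$ is large. We set
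\[
\delta_n=\begin{cases}n^{-d},&d\le3,\\ n^{-4}\log n,&d=4,\\ n^{-4},&d\ge5,\end{cases}
\qquad\qquad\eps=\delta_n^{1/2}.
\]

\subsection{CLT for the whole configuration}
Let $\Delta_0u(z)=\sum_{z':\,z'\sim z}(u(z')-u(z))$ be the Laplacian of $\T$, and let $g_s=(s-n^2\Delta_0)^{-1}\one_0$ for $s>0$. Define
\[
J=\alpha g_\beta,\qquad h=-\frac{\lambda\sqrt\chi}{\beta}J(e_1),\qquad
Q=h\sum_x\omega_x+\frac12\sum_{x\ne y}J(x-y)\,\omega_x\omega_y .
\]
Put $q_x=\partial_xQ=h+\sum_{y\ne x}J(x-y)\omega_y$. Note that $\|J\|_{\ell^1}=|\alpha|/\beta<1$, and that the resolvent identity gives
\begin{equation}\label{OZ}
(\one_0-J)*(\one_0+\alpha g_m)=\one_0 .
\end{equation}
The limit field of \cite{GJMM} has covariance $\chi(1+\alpha(m-\Delta)^{-1})$. So $e^Q$ is a lattice version of its density with respect to white noise.

For a function $P$ and a nonempty set $\cG$ of configurations, let $\nu^{P,\cG}$ be the probability measure proportional to $\one_{\cG}e^P\nu$. Let
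\[
\cG_n=\Big\{\eta:\ \sum_xq_x^{2d+4}\le r^{2d+4}\Big\},
\]
where $r>0$ is a small constant fixed in Section \ref{s5.2}. We will see that $\mu(\cG_n)\to1$. This cutoff removes large deviations, which a quadratic form cannot describe.

\begin{theorem}\label{t1}
For every $d\ge1$, $a,b>0$ and $\lambda>-a$,
\[
\Var(\log f-Q)\le Cn^d\delta_n^2\qquad\text{and}\qquad d_{\mathrm{TV}}\big(\mu,\nu^{Q,\cG_n}\big)\le Cn^{d/2}\delta_n .
\]
\end{theorem}

The rate in total variation is $n^{-d/2}$ for $d\le3$, $n^{-2}\log n$ for $d=4$, and $n^{d/2-4}$ for $d=5,6,7$. The first bound is a local CLT: if $d\le7$, there are constants $Z_n$ such that $\mu(\eta)=(1+o(1))Z_n^{-1}e^{Q(\eta)}\nu(\eta)$ for $\mu$-typical $\eta$. The next theorem covers all higher dimensions and shows that $7$ cannot be improved.

\begin{theorem}\label{t2}
Let $k\ge0$ and $M=\lfloor k/2\rfloor+1$.
\begin{itemize}
\item[i)] For every $d\geq1$ there are polynomials $P_n$ of degree at most $k$ such that $\|\log f-P_n\|_2^2\le Cn^d\delta_n^M$.
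\item[ii)] Let $d\ge5$ and $\lambda\ne0$. For every polynomial $P$ of degree at most $k$ and every nonempty $\cG$,
\[
\mu\big(|\log f-P|\ge c\,n^{d/2-2M}\big)\ge c,\qquad d_{\mathrm{TV}}(\mu,\nu^{P,\cG})\ge c\min\{1,n^{d/2-2M}\}.
\]
\end{itemize}
In particular, for $\lambda\neq0$ and $k\ge2$, there are polynomials $P_n$ of degree at most $k$ with $\log f-P_n\to0$ in $\mu$-probability if and only if $d<4\lfloor k/2\rfloor+4$.
\end{theorem}

Thus pair interactions suffice up to $d=7$, four-body interactions up to $d=11$, and so on. The rates of Theorem \ref{t1} are optimal for $d=5,6,7$. The excluded case $\lambda=0$ is trivial, since then $\mu=\nu$.

\subsection{Density fluctuations and local equilibrium}
Let $\rho_n=E\eta_0$, and let $X^n(\varphi)=n^{-d/2}\sum_x(\eta_x-\rho_n)\varphi(x/n)$ for $\varphi\in C^\infty(\mathbb T^d)$.

\begin{corollary}\label{c1}
For every $d\ge1$, $\lambda>-a$ and $s>d/2$, the field $X^n$ converges in law in the Sobolev space $\mathcal H^{-s}(\mathbb T^d)$ to the centered Gaussian field with variance
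\[
\chi\sum_{k\in\mathbb Z^d}|\hat\varphi(k)|^2\Big(1+\frac{\alpha}{4\pi^2\|k\|^2+m}\Big).
\]
If $d\le3$, then $\rho_n$ can be replaced by $\rho_*$.
\end{corollary}

For $d\le3$ and small $|\lambda|$ this is the main theorem of \cite{GJMM}, which requires $s>3$ for $d=2$ and $s>9/2$ for $d=3$.

\begin{corollary}\label{c2}
For every $B\subset\T$, the marginals on $B$ satisfy $H(\mu_B|\nu_B)\le C|B|\delta_n$.
\end{corollary}

So local equilibrium holds in total variation in boxes of side $o(\delta_n^{-1/d})$. For $d\geq2$ these boxes are larger than those of \cite{GJMM}, whose sides are $o(n/\sqrt{\log n})$ for $d=2$ and $o(n^{2/d})$ for $d\ge3$. Those scales were conjectured there to be sharp.

\section{Cumulants}\label{s3}

For functions of subsets of $\T$, let $\Delta u(A)=\sum_{x\sim y}(u(A^{x,y})-u(A))$ be the exclusion generator.

\subsection{Duality}

\begin{lemma}\label{dual}
\begin{itemize}
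\item[i)] Let $\tilde E$ be a linear functional with $\tilde E1=1$. Suppose that $|\tilde EL_n\omega_A|\le R$ for $|A|\le K$ and $\tilde EL_n\omega_A=0$ for $|A|>K$. Then $|\tilde E\omega_A-E\omega_A|\le C_KR$ for $|A|\le K$.
\item[ii)] $\Var g\le n^CE[-gL_ng]$ for every function $g$.
\item[iii)] $|\log f(\eta^x)-\log f(\eta)|\le C\log n$ for all $\eta$ and $x$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a product duality of a classical kind; see \cite{SL}. If $\lambda\ge0$, put $\zeta_x=1-\eta_x$, $a_0=a$ and $r_x(A)=b$. If $\lambda<0$, put $\zeta_x=\eta_x$, $a_0=b$ and $r_x(A)=a-\frac{|\lambda|}{2d}\#\{y\in A:y\sim x\}>0$. With $\zeta_A=\prod_{x\in A}\zeta_x$ and $\lambda^-=\max(-\lambda,0)$, a direct computation gives
\begin{align*}
L_n\zeta_A={}&\Big(n^2-\frac{\lambda^-}{2d}\Big)\Delta\zeta_A+\sum_{x\in A}r_x(A)(\zeta_{A\setminus x}-\zeta_A)\\
&+\frac{|\lambda|}{2d}\sum_{x\in A}\sum_{y:\,y\sim x}(\zeta_{A\cup y}-\zeta_A)-a_0|A|\zeta_A .
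\end{align*}
In the variable $A$ this is a Markov generator, absorbed at $\emptyset$ and killed at rate $a_0|A|$.

i) The function $w(A)=\tilde E\zeta_A-E\zeta_A$ vanishes at $\emptyset$. The maximum principle gives $a_0\max|w|\le\max_A|\tilde EL_n\zeta_A|$. In the basis $(\omega_B)$, the coefficients of $\zeta_A$ in degree $j$ have absolute sum at most $\binom{|A|}{j}\max(\rho_*,1-\rho_*)^{|A|-j}\le C_j$. Hence $\max|w|\le C_KR$, which implies i).

ii) By duality, the expectation of $\zeta_A$ at time $t$ depends on the initial configuration by at most $e^{-a_0t}$. By inclusion-exclusion, the total variation distance to $\mu$ is at most $4^{n^d}e^{-a_0t}$. This is at most $1/4$ at some time $t_0\le Cn^d$. If $\mu(S)\le1/2$, the stationary chain is in $S$ at time $0$ and outside $S$ at time $t_0$ with probability at least $\mu(S)/4$. So the stationary flux out of $S$ is at least $\mu(S)/4t_0$. The symmetrized chain has the same fluxes between $S$ and $S^c$, the same Dirichlet form, and total jump rates at most $Cn^{d+2}$. Cheeger's inequality \cite{LS} bounds its spectral gap below by the squared conductance divided by twice the largest jump rate. This gives ii).

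iii) Stationarity at $\eta$ gives $\mu(\eta^x)c_x(\eta^x)\le Cn^{d+2}\mu(\eta)$.
\end{proof}

\subsection{Trees}
Let $|z|=\max(1,\|z\|_\infty)$, measured on the torus. Put $\gamma=\min(1,d/3)$ and
\[
\theta=n^{-\gamma},\qquad\psi(z)=|z|^{-d}(|z|/n)^\gamma,\qquad\phi(z)=|z|^{-d}(|z|/n)^{2\gamma}.
\]
Then $2\gamma<d$, $\theta\psi\le\phi\le\psi\le\theta$ and $\phi\le\theta^2\le\eps$. Moreover,
\begin{equation}\label{norms}
\|\psi\|_{\ell^1}+\|\phi\|_{\ell^1}\le C,\qquad\|\psi\|_{\ell^2}\le C\eps^{1/2},\qquad\|\phi\|_{\ell^2}\le C\eps .
\end{equation}
For nonempty $A$ and $j\ge0$, define
\[
\cT_j(A)=\sum_T\ \sum_{T'\subset T,\ |T'|\le j}\theta^{j-|T'|}\prod_{e\in T'}\phi(e)\prod_{e\in T\setminus T'}\psi(e).
\]
Here $T$ runs over the trees with vertex set $A$, and each edge is identified with the difference of its endpoints. The edges of $T'$ are called \emph{marked}. Define $\cT_j^\circ$ in the same way, except that one distinguished unmarked edge must be a bond of $\T$ and has weight $1$. For sets of bounded size we have the following rules.
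\begin{itemize}
\item[(T1)] $\theta\cT_j\le\cT_{j+1}\le C\cT_j$, and the same holds for $\cT^\circ$. Also $\cT_1(A)\le C\theta^{|A|}$. Moving a point by one step changes $\cT_j$ by a bounded factor.
\item[(T2)] If $A\cap B\ne\emptyset$, then $\cT_i(A)\cT_j(B)\le C\cT_{i+j}(A\cup B)$.
\item[(T3)] If $y\notin A$ has a neighbour $x\in A$, then $\cT_j(A\cup y)\le C\theta\cT_j(A)$ and $\cT_j(A)\le\cT_j^\circ(A\cup y)$.
\end{itemize}
For (T2), delete edges from the union of two trees until a tree remains. For the first part of (T3), identify $y$ with $x$ and delete an edge of the resulting cycle. In both cases a deleted edge has weight at most $\theta$, and at most $\theta^2$ if it is marked. The other assertions follow from the definitions.

For a function $u$ on the sets of size $k$ and for $j\geq1$, let $[u]_j$ be the least constant such that, for all $A$ and all $x\sim y$,
\[
|u(A)|\le[u]_j\cT_j(A),\qquad n|u(A^{x,y})-u(A)|\le[u]_j\cT_{j-1}(A).
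\]

\begin{lemma}\label{res}
Let $s>0$, $j\geq1$ and $n^2/2\le D\le2n^2$. If $|S|\le\cT_j+\cT_{j-1}^\circ$ on the sets of size $k$, then $[(s-D\Delta)^{-1}S]_j\le C$. Moreover, $g_s\le C\phi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{heat}. To average the weight of a tree over boxes of radius $L$ around its vertices, remove the leaves one at a time. The weights $\psi$ and $\phi$ are powers $|z|^{-p}$ with $0<p<d$. So their averages over a box of radius $2L$ around $z$ are at most $C\psi(z)$ and $C\phi(z)$. A distinguished bond is replaced by $CL^{-d}\one(|z|\le3L)$. It remains to use $\sum_LL/n\le C$ and, for $i=1,2$,
\[
\sum_L(L/n)^iL^{-d}\one(|z|\le3L)\le C|z|^{-d}(|z|/n)^{i\gamma}.
\]
Thus the distinguished bond becomes a marked edge in the bound on the function, and an unmarked edge in the bound on its gradient. The last display also bounds $g_s$.
\end{proof}

\subsection{The cumulant equations}
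Let $\kappa(A)$ be the joint cumulant of $(\omega_x;x\in A)$ under $\mu$, and let $\kappa_k$ be its restriction to the sets of size $k$. Put $j(k)=1$ for even $k$ and $j(k)=2$ for odd $k$.

\begin{theorem}\label{tree}
For every $k\ge1$, $[\kappa_k]_{j(k)}\le C_k$.
\end{theorem}

\begin{proof}
\emph{Step 1: the equations.} Put $\varsigma=\lambda\sqrt\chi$ and $D=n^2+\alpha/2d$. Since $F(\rho_*)=0$, the flip part of $L_n$ maps $\omega_x$ to $-\beta\omega_x+\frac1{2d}\sum_{y:\,y\sim x}(\alpha-\varsigma\omega_x)\omega_y$. Also, $\omega_y^2-1$ is a multiple of $\omega_y$. Hence there are constants $\beta_1,\beta_2$ such that
\begin{align}
L_n\omega_A={}&(D\Delta-m|A|)\omega_A-\frac{\varsigma}{2d}\sum_{\substack{x\in A,\ y\notin A\\x\sim y}}\omega_{A\cup y}\nonumber\\
&+\sum_{\substack{\{x,y\}\subset A\\x\sim y}}\omega_{A\setminus\{x,y\}}\Big(\frac\alpha d+\beta_1(\omega_x+\omega_y)+\beta_2\omega_x\omega_y\Big).\label{lin}
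\end{align}
We work with commuting variables $t_x$ satisfying $t_x^2=0$, and write $t^A=\prod_{x\in A}t_x$. Then $Z=\sum_AE[\omega_A]t^A$ equals $e^{\cK}$, where $\cK=\sum_{A\ne\emptyset}\kappa(A)t^A$.

Given a bond $\{x,y\}$, write $\cK=\cK_\emptyset+t_x\cK_x+t_y\cK_y+t_xt_y\cK_{xy}$, with coefficients free of $t_x$ and $t_y$. Put $Y=\cK_{xy}+\cK_x\cK_y$, so that
\[
Z=e^{\cK_\emptyset}(1+t_x\cK_x+t_y\cK_y+t_xt_yY).
\]
In particular, exchanging $t_x$ and $t_y$ gives $(Z^{x,y}-Z)/Z=\cK^{x,y}-\cK-t_xt_y(\cK_x-\cK_y)^2$. Take expectations in \eqref{lin}, multiply by $t^A$, sum over $A$ and divide by $Z$. We obtain
\begin{equation}\label{cum}
(km-D\Delta)\kappa_k=S_k,
\end{equation}
where $S_k(A)$ is the coefficient of $t^A$ in
\begin{align*}
\sum_{x\sim y}\Big\{&-\frac{\varsigma}{2d}(t_x+t_y)Y+t_xt_y\Big[\frac\alpha d+\beta_1(\cK_x+\cK_y)+\beta_2Y\\
&\qquad+\frac{\varsigma}{2d}(\cK_x+\cK_y)Y-D(\cK_x-\cK_y)^2\Big]\Big\}.
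\end{align*}

\emph{Step 2: the truncated system.} Fix $K$. We solve \eqref{cum} for $k\le K$, with the higher cumulants set to zero. Consider translation-invariant families with $[\kappa_k]_1\le\Lambda_k$ for $k\leq K$. By (T1)--(T3), the terms of $S_k$ have the following bounds, up to constants and products of the $\Lambda_i$.
\begin{itemize}
\item[(a)] The term $t_x\cK_{xy}$ is at most $\theta\cT_1$.
\item[(b)] The term $t_x\cK_x\cK_y$ is at most $\cT_2$. It involves $\kappa_k$ only in the product $\kappa_1\kappa_k$, which is at most $\theta\cT_1$.
\item[(c)] The constant $\alpha/d$ occurs only for $k=2$, and it is at most $\cT_0^\circ$.
\item[(d)] The term $t_xt_yD(\cK_x-\cK_y)^2$ is at most $\cT_0^\circ$. It is a sum of products of gradients of $\kappa_i$ and $\kappa_{k-i}$ with $2\le i\le k-2$, because $\kappa_1$ is constant.
\item[(e)] The other terms containing $t_xt_y$ are at most $\cT_1^\circ$. They involve $\kappa_k$ only through $\cK_{xy}$, and then they are at most $\theta\cT_1^\circ$.
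\end{itemize}
Lemma \ref{res} therefore gives
\[
[(km-D\Delta)^{-1}S_k]_1\le C\Big(1+\sum_{i<k}\Lambda_i\Big)^3+C\theta\Big(1+\sum_{i\le K}\Lambda_i\Big)^3 .
\]
Choose $\Lambda_1,\Lambda_2,\dots$ successively, independently of $n$, so that the first term is at most $\Lambda_k/2$. For large $n$, Brouwer's theorem gives a solution $\tilde\kappa$ with $[\tilde\kappa_k]_1\le\Lambda_k$.

We show by induction that $[\tilde\kappa_k]_2\le C$ for odd $k$. The terms (a), (b) and (e) are at most $C(\cT_2+\cT_1^\circ)$, and (c) is absent. In (d), one of $i$ and $k-i$ is odd, so this term is at most $C\cT_1^\circ$ by the induction hypothesis. Lemma \ref{res} with $j=2$ completes the induction.

\emph{Step 3: comparison.} Let $\tilde E\omega_A$ be the coefficient of $t^A$ in $\exp\sum_B\tilde\kappa(B)t^B$ if $|A|\le K+1$, and zero otherwise. By (T1), $|\tilde E\omega_A|\le C\theta^{|A|}$. Reversing Step 1 shows that $\tilde EL_n\omega_A=0$ for $|A|\le K$. By \eqref{lin}, $\tilde EL_n\omega_A$ also vanishes for $|A|>K+3$, and it is $O(n^2\theta^{K-1})$ in the remaining cases. Lemma \ref{dual} i) gives $|\kappa_k-\tilde\kappa_k|\le C_Kn^2\theta^{K-1}$ for $k\le K$. For fixed $k$, the weights $\cT_j$ are bounded below by a fixed negative power of $n$. So it suffices to take $K$ large.
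\end{proof}

\subsection{The covariance}
Let $\mathsf C(x-y)$ be the covariance of $\omega_x$ and $\omega_y$. We also regard $\mathsf C$ as a convolution operator.

\begin{lemma}\label{cov}
We have $|\kappa_1|\le C\theta^2$ and $|\mathsf C-\one_0-\alpha g_m|\le C\theta^2(\one_0+\phi)$. As an operator, $c\le\mathsf C\le C$. Moreover,
\[
|E[\omega_x-q_x]|^2+\sum_{y\ne x}\operatorname{Cov}(\omega_x-q_x,\omega_y)^2\le C\delta_n^2 .
\]
\end{lemma}

\begin{proof}
The bound on $\kappa_1$ is Theorem \ref{tree}, and it gives $\mathsf C(0)=1+O(\theta^2)$. On pairs $\{0,z\}$, the generator $\Delta$ acts as $2\Delta'$, where $\Delta'$ is $\Delta_0$ with the jumps to $0$ suppressed. By Theorem \ref{tree}, equation \eqref{cum} for $k=2$ reads
\[
2(m-D\Delta')\kappa_2=\frac\alpha d\one_{z\sim0}+O\big(\theta^2(\phi+\one_{z\sim0})\big).
\]
The function $g_m$ takes the same value at all neighbours of $0$. Hence, for $z\neq0$,
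\[
2(m-n^2\Delta')g_m=d^{-1}(1-mg_m(0))\one_{z\sim0}.
\]
Since $g_m\le C\phi$ and $D/n^2=1+O(\theta^2)$, the function $\alpha g_m$ satisfies the same approximate equation as $\kappa_2$. Lemma \ref{res} gives $|\kappa_2-\alpha g_m|\le C\theta^2\phi$.

The eigenvalues of convolution by $\one_0+\alpha g_m$ are of the form $(\beta+u)/(m+u)$ with $u\ge0$. The error has $\ell^1$ norm $O(\theta^2)$. This proves $c\le\mathsf C\le C$.

The covariance in the last assertion is $(\one_0-J+J(0)\one_0)*\mathsf C$ evaluated at $x-y$. By \eqref{OZ}, it is at most $C\theta^2(\phi+\phi*\phi)$ away from $0$. This has $\ell^2$ norm at most $C\theta^2\eps\le C\delta_n$.

Finally, \eqref{cum} for $k=1$ says $m\kappa_1=-\varsigma(\mathsf C(e_1)+\kappa_1^2)$. Since $\alpha g_m-J=\alpha g_m*J=O(\eps^2)$ pointwise, we get $m\kappa_1=\beta h+O(\delta_n)$. Therefore $E[\omega_x-q_x]=\kappa_1(m/\beta+J(0))-h=O(\delta_n)$.
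\end{proof}

\section{The density of the NESS}\label{s4}

\subsection{Wick polynomials}
Define $W_A$ by $\sum_AW_At^A=Z^{-1}\prod_x(1+t_x\omega_x)$. Then $W_A-\omega_A$ is a combination of the $\omega_B$ with $B\subsetneq A$, and $\partial_xW_A=\one_{x\in A}W_{A\setminus x}$. We write polynomials as $P=\sum_A\hat P(A)W_A$.

We use the diagram formula \cite{GS}. It says that $E[W_{A_1}\cdots W_{A_p}]$ is a sum over the partitions of the disjoint union of $A_1,\dots,A_p$ in which no block lies inside a single $A_i$. Each partition contributes the product of the joint cumulants of its blocks. A site may be repeated within a block.

\begin{lemma}\label{block}
Consider a joint cumulant of variables $\omega_x$, with a given pattern of repetitions, as a function of its $k\ge2$ distinct sites. Fix one of the sites. Then:
\begin{itemize}
\item[i)] its $\ell^1$ norm is at most $C$, and its $\ell^2$ norm is at most $C\eps^{\lceil k/2\rceil}$;
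\item[ii)] the sum over a second site of its $\ell^2$ norm in the other $k-2$ sites is at most $C\eps^{\lceil k/2\rceil-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the set of sites. The cumulant is a polynomial in the $\kappa(B)$, $B\subset A$. Split $A$ into two nonempty parts. If all $\kappa(B)$ with $B$ meeting both parts are set to zero, then the moments factorize and the polynomial vanishes. So in each monomial the sets $B$ form a connected cover of $A$. Such a monomial either contains $\kappa(A)$, or it has at least two factors and is at most $C\cT_2(A)$ by (T2). In both cases it is at most $C\cT_{j(k)}(A)$.

Summing a tree leaf by leaf and using \eqref{norms} gives i), because $k-1+j(k)=2\lceil k/2\rceil$. For ii), first sum in $\ell^2$ over the vertices off the path joining the two chosen sites. If this path has weights $w_1,\dots,w_r$, then
\[
(w_1^2*\dots*w_r^2)(z)\le C\sum_iw_i(z)^2\prod_{l\ne i}\|w_l\|_{\ell^2}^2,
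\]
because one of its steps has length at least $|z|/r$. Hence one edge is measured in $\ell^1$ instead of $\ell^2$. This loses at most a factor $\eps$.
\end{proof}

Let $\mathsf G(A,B)=E[W_AW_B]$ on the sets of size at most $K$, and let $\mathsf G_{ij}$ be its part with $|A|=i$ and $|B|=j$. Write $\mathsf G=\mathsf G^0+\mathsf R$, where $\mathsf G^0$ collects the partitions into pairs.

\begin{lemma}\label{gram}
The matrix $\mathsf G^0$ preserves degrees and satisfies $c\le\mathsf G^0\le C$. In operator norm,
\begin{equation}\label{off}
\|\mathsf R_{ij}\|\le C\eps^{\max(1,\lceil|i-j|/2\rceil)} .
\end{equation}
For every polynomial $P$ of degree at most $K$ and every $p<\infty$,
\begin{equation}\label{riesz}
\|P\|_2^2\asymp\sum_A\hat P(A)^2,\qquad\Var P\asymp\sum_{A\ne\emptyset}\hat P(A)^2,\qquad\|P\|_p\le C\|P\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Identify functions of sets with symmetric functions of tuples that vanish on the diagonals. Then $\mathsf G^0_{jj}$ is a compression of $\mathsf C^{\otimes j}$, and Lemma \ref{cov} applies.

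Each partition acts as the tensor product of its blocks. Consider a block with $r\geq1$ variables on one side and $r'\geq1$ on the other, where $r+r'\ge3$. Separate the patterns of repetition.

If no site is repeated, fix one variable on each side, apply Cauchy--Schwarz in the others, and then apply Young's inequality. Lemma \ref{block} ii) bounds the operator norm by $C\eps^{\lceil(r+r')/2\rceil-1}$.

If a site is repeated, fix that site. There are $k\ge\max(r,r')\geq2$ distinct sites, and Lemma \ref{block} i) gives the bound $C\eps^{\lceil k/2\rceil}$.

Both bounds are at most $C\eps^{\max(1,\lceil|r-r'|/2\rceil)}$. Multiplying over the blocks proves \eqref{off}, and hence the first two claims of \eqref{riesz}.

For the last claim, take $p$ even and expand $E[P^p]$ in diagrams. Fix the relative positions of the sites inside each block. One free variable per block remains, and it occurs in at least two of the $p$ factors $\hat P$. Repeated use of Cauchy--Schwarz bounds the sum over these variables by $C\|\hat P\|_{\ell^2}^p$. The sum over the relative positions is bounded by the $\ell^1$ estimate of Lemma \ref{block}.
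\end{proof}

Let $\sigma_xg(\eta)=g(\eta^x)$ and $\xi_x=\sigma_x\omega_x-\omega_x=\pm\chi^{-1/2}$. By \eqref{riesz}, the operators $\partial_x$, $\nu_x=1-\omega_x\partial_x$ and $\sigma_x=1+\xi_x\partial_x$ are bounded in $L^2(\mu)$ on polynomials of bounded degree. For such polynomials we also have
\begin{equation}\label{alg}
\|PP'\|_2\le C\|P\|_2\|P'\|_2,\qquad\Var P\le C\sum_x\|\partial_xP\|_2^2 .
\end{equation}

\subsection{Polynomial regression}
Fix a large even integer $K$. Let $s_x$ be the orthogonal projection of $\omega_x$, in $L^2(\mu)$, on the polynomials of degree at most $K$ that do not depend on $\eta_x$.

\begin{lemma}\label{reg}
\begin{itemize}
\item[i)] The restriction of $\hat s_x$ to the sets of size $j$ has $\ell^2$ norm at most $C\eps^{\lfloor j/2\rfloor+1}$.
\item[ii)] $\|s_x-q_x\|_2\le C\delta_n$.
\item[iii)] If $x\notin B$ and $|B|=2M-1\le K$, then $\hat s_x(B)=\kappa(B\cup x)+O(\eps^{M+1/2})$.
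\end{itemize}
\end{lemma}

\begin{proof}
The normal equations, on the sets not containing $x$, are
\begin{equation}\label{normal}
\sum_{B'}\mathsf G(B,B')\hat s_x(B')=E[\omega_xW_B]=\kappa(B\cup x).
\end{equation}

i) The right side satisfies the claimed bounds, by Lemmas \ref{cov} and \ref{block}. Since $\lfloor i/2\rfloor-\lfloor j/2\rfloor\le\lceil|i-j|/2\rceil$, these bounds are preserved up to a constant by $\mathsf R$ and by $(\mathsf G^0)^{-1}$. So they hold for each of the first $K+1$ terms of the Neumann series for $(\mathsf G^0+\mathsf R)^{-1}$. The rest of the series is $O(\eps^{K+1})$.

ii) Let $\Pi$ be the projection on the affine functions of $(\eta_y;y\ne x)$. By i), $\|s_x-\Pi s_x\|_2\le C\eps^2$. Also $\Pi s_x-q_x=\Pi(\omega_x-q_x)$, which has norm $O(\delta_n)$ by Lemma \ref{cov}.

iii) Put $i=2M-1$, and split \eqref{normal} according to $j=|B'|$. The row $\mathsf G(B,\cdot)-\one_B$ has $\ell^2$ norm $O(\eps)$. By i), the terms with $j\ge i$ contribute $\hat s_x(B)+O(\eps^{M+1})$.

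Now let $1\le j<i$; the term $j=0$ vanishes. By Lemma \ref{block}, a block containing $r\ge2$ points of $B$ has $\ell^2$ norm $O(\eps^{r/2})$ in its other variables. A block containing one point of $B$ has norm $O(1)$, and there are at most $j-1$ such blocks. So this part of the row has norm $O(\eps^{(i-j+1)/2})$. By i), its contribution is $O(\eps^{(i+2)/2})=O(\eps^{M+1/2})$.
\end{proof}

\subsection{The potential}
Let $\Phi(u)=\int\omega_0e^{u\omega_0}d\nu\big/\int e^{u\omega_0}d\nu$. This function is Lipschitz and satisfies $|\Phi(u)-u|\le Cu^2$. Under a measure proportional to $e^P\nu$, the conditional mean of $\omega_x$ given the other sites is $\Phi(\partial_xP)$. The inverse of $\Phi$ satisfies
\begin{equation}\label{logit}
e^{\xi_x\Phi^{-1}(s)}=\frac{1+s\,\sigma_x\omega_x}{1+s\,\omega_x}.
\end{equation}
Let $u_x$ be the Taylor polynomial of order $K$ of $\Phi^{-1}$ at $0$, evaluated at $s_x$. By Lemma \ref{reg} i) and \eqref{alg},
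\begin{equation}\label{grade}
s_x^r=\sum_{j\ge r}P^{(j)},\qquad\text{with}\quad\deg P^{(j)}\le2j-r\quad\text{and}\quad\|P^{(j)}\|_2\le C\eps^j .
\end{equation}

We call a quantity \emph{negligible} if it is at most $C_Kn^{C-cK}$, with $c,C>0$ independent of $K$. We write $\simeq$ for equality up to a negligible error, measured in $L^2(\mu)$ for functions.

\begin{proposition}\label{main}
There is a translation-invariant polynomial $U$, of degree at most $K^2+1$, such that
\[
\log f\simeq U\qquad\text{and}\qquad\partial_x\log f\simeq\partial_xU\simeq u_x .
\]
\end{proposition}

\begin{proof}
Call a polynomial \emph{tame} if it is a sum of at most $C_K$ polynomials $P^{(j)}$, $j\geq0$, with $\deg P^{(j)}\le2j+C$ and $\|P^{(j)}\|_2\le C_K\eps^j$, where $C$ does not depend on $K$. Consider a polynomial expression in $s_x$, $s_y$ and their flips, whose coefficients are bounded functions of a fixed number of sites. It is tame by \eqref{grade}, and so are its images under $\nu_x$ and $\sigma_x$. The terms of a tame polynomial with $2j+C>K$ are negligible. Hence
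\begin{equation}\label{dlr}
E[(\omega_x-s_x)\,\nu_xg]\simeq0\qquad\text{for tame }g .
\end{equation}

\emph{Step 1: flips.} Let $\ee(w)=\sum_{j\le K}w^j/j!$, which is positive on $\mathbb R$ because $K$ is even. Put $w_x=\xi_xu_x$. By \eqref{logit},
\[
R_x=(1+s_x\omega_x)\ee(w_x)-1-s_x\sigma_x\omega_x
\]
is a polynomial in $s_x$ that is divisible by $s_x^{K+1}$. So it is negligible. Writing $f=\nu_xf+\omega_x\partial_xf$, we have the identity
\[
\ee(w_x)f-\sigma_xf=(\partial_xf-s_x\nu_xf)\big(\omega_x\ee(w_x)-\sigma_x\omega_x\big)+R_x\nu_xf .
\]
Integrate it against $g\,d\nu$, with $g$ tame. The first term gives an expression of the form \eqref{dlr}, and the second gives $E[\nu_x(gR_x)]$. Therefore
\begin{equation}\label{flip}
\int g\,\sigma_xf\,d\nu\simeq E[g\,\ee(w_x)] .
\end{equation}
The adjoint of $\sigma_y$ in $L^2(\nu)$ is $\sigma_y$ times a bounded function of $\eta_y$, so it preserves tameness. For $x\ne y$ put $w_{xy}=w_y+\sigma_yw_x$. Using \eqref{flip} twice gives
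\begin{equation}\label{flip2}
\int g\,\sigma_y\sigma_xf\,d\nu\simeq E[g\,\ee(\sigma_yw_x)\ee(w_y)]\simeq E[g\,\ee(w_{xy})] .
\end{equation}

\emph{Step 2: construction of $U$.} The left side of \eqref{flip2} is symmetric in $x$ and $y$. Take
\[
g=w_{xy}-w_{yx}=\xi_x\xi_y(\partial_yu_x-\partial_xu_y).
\]
We have $\ee(w_{xy})-\ee(w_{yx})=g(1+R)$ for a polynomial $R$ with $\|R\|_2\le C_K\eps$. So $E[g^2(1+R)]\simeq0$. By \eqref{riesz}, $|E[g^2R]|\le C_K\eps\|g\|_2^2$. Hence $\partial_yu_x\simeq\partial_xu_y$.

For $A\neq\emptyset$ define $\hat U(A)=|A|^{-1}\sum_{x\in A}\hat u_x(A\setminus x)$. Choose the constant term so that $EU=E\log f$. For $x\notin B$,
\[
\hat U(B\cup x)-\hat u_x(B)=\frac1{|B|+1}\sum_{y\in B}(\partial_xu_y-\partial_yu_x)^{\wedge}(B\setminus y).
\]
By \eqref{riesz}, $\partial_xU\simeq u_x$. It follows that $\sigma_xU-U\simeq w_x$ and $\sigma_y\sigma_xU-U\simeq w_{xy}$.

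\emph{Step 3: entropy.} Write $L_n=\sum_\sigma c_\sigma(\sigma-1)$. The moves $\sigma$ are the flips $\sigma_x$, with rates $c_x$, and the double flips $\sigma_y\sigma_x$ across bonds, with rates $n^2\one(\eta_x\ne\eta_y)$. Let $w_\sigma$ be $w_x$ or $w_{xy}$ accordingly, and put
\[
z_\sigma=\log\frac{\ee(-w_\sigma)\,\sigma f}{f}.
\]
By \eqref{flip} and \eqref{flip2},
\[
E[c_\sigma e^{z_\sigma}]\simeq E[c_\sigma\ee(-w_\sigma)\ee(w_\sigma)]\simeq E[c_\sigma].
\]
For all real $w$ we have $|\log\ee(-w)+w|\le C_K|w|^{K+1}$. Therefore
\begin{equation}\label{z}
z_\sigma\simeq(\sigma-1)(\log f-U).
\end{equation}
Since $\mu$ is invariant, $\sum_\sigma E[c_\sigma z_\sigma]\simeq E[L_n(\log f-U)]=0$. We conclude that
\[
\sum_\sigma E\big[c_\sigma(e^{z_\sigma}-1-z_\sigma)\big]\simeq0 .
\]
Now $e^z-1-z\ge z^2/(2+|z|)$. Also $|z_\sigma|\le C_K\log n$, by Lemma \ref{dual} iii) and the crude bound $|w_\sigma|\le n^{C_K}$. Hence $\sum_\sigma E[c_\sigma z_\sigma^2]\simeq0$.

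By \eqref{z}, the Dirichlet form of $\log f-U$ is negligible. Lemma \ref{dual} ii) gives $\log f\simeq U$. Since the rates $c_x$ are bounded below, we also get $\partial_x\log f\simeq\partial_xU$.
\end{proof}

From now on $K$ is fixed, and so large that the errors in Proposition \ref{main} are smaller than all the powers of $n$ with which they are compared.

\section{Proofs of the main results}\label{s5}

\subsection{Upper bounds}
We prove Theorem \ref{t2} i). Take $P_n=\sum_{|A|\le k}\hat U(A)W_A$. By \eqref{grade}, the coefficients of $u_x$ of degree at least $k$ come from terms with $2j-1\ge k$, that is, with $j\ge M$. So they have $\ell^2$ norm at most $C\eps^M$. By \eqref{riesz},
\[
\|U-P_n\|_2^2\le C\sum_x\sum_{B\not\ni x,\ |B|\ge k}\hat U(B\cup x)^2\le Cn^d\delta_n^M .
\]
Together with $\log f\simeq U$, this proves the claim.

Next, $\|u_x-s_x\|_2\le C\eps^2$ by \eqref{grade}. Lemma \ref{reg} ii) then gives $\|\partial_xU-q_x\|_2\le C\delta_n$. By \eqref{alg}, $\Var(U-Q)\le Cn^d\delta_n^2$. This proves the first bound of Theorem \ref{t1}.

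Let $S_x=E[\omega_x\,|\,\eta_y,\,y\ne x]=\Phi(\partial_x\log f)$. The same estimates, \eqref{riesz} and the properties of $\Phi$ give, for every $p<\infty$,
\begin{equation}\label{one}
\|S_x-q_x\|_2\le C\delta_n,\qquad\|q_x\|_p\le C_p\eps .
\end{equation}

\subsection{Total variation}\label{s5.2}

\begin{lemma}\label{seq}
There is a probability measure $\pi_n$ with the following property. Suppose that a probability measure $\mu'$ satisfies \eqref{one} for $p=4$ and all $x$, with $S_x$ and the norms computed under $\mu'$. Then $H(\mu'|\pi_n)\le Cn^d\delta_n^2$.
\end{lemma}

\begin{proof}
Order the sites. Fix $x$, and let $B$ be the set of its predecessors. Since $\|J\|_{\ell^1}<1$, the system
\[
\bar m_y=h+\sum_{z\in B}J(y-z)\omega_z+\sum_{z\notin B,\ z\ne y}J(y-z)\bar m_z,\qquad y\notin B,
\]
has a unique solution, which is a function of $\eta_B$. Let $\tau$ be the projection of $\mathbb R$ on the interval whose endpoints are one half of the two values of $\omega_x$. Define $\pi_n$ by requiring, for each $x$, that the conditional mean of $\omega_x$ given $\eta_B$ be $\tau(\bar m_x)$.

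By \eqref{one}, the functions $m_y=E_{\mu'}[\omega_y|\eta_B]=E_{\mu'}[S_y|\eta_B]$ solve the same system up to errors $O(\delta_n)$ in $L^2(\mu')$. By contraction, $\|m_x-\bar m_x\|_2\le C\delta_n$.

Since $S_x-q_x$ is bounded, \eqref{one} and Jensen's inequality give $\|m_x\|_4\le\|S_x\|_4\le C\eps$. Using $|m_x-\tau(m_x)|\le Cm_x^2$, we obtain $\|m_x-\tau(\bar m_x)\|_2\le C\delta_n$. The conditional probabilities of $\pi_n$ are bounded away from $0$ and $1$. So the chain rule for entropy gives
\[
H(\mu'|\pi_n)\le C\sum_x\|m_x-\tau(\bar m_x)\|_2^2\le Cn^d\delta_n^2.\qedhere
\]
\end{proof}

We now prove the second bound of Theorem \ref{t1}. By Lemma \ref{seq} and Pinsker's inequality, it is enough to check \eqref{one} for $\mu'=\nu^{Q,\cG_n}$.

Fix $r>0$ and $\varrho<1$ such that $\|J\|_{\ell^1}|\Phi(u)|\le\varrho|u|$ for $|u|\le r$. Put $p=2d+4$ and $V=\sum_xq_x^p$, so that $\cG_n=\{V\le r^p\}$. Note that $n^d\eps^p\le\delta_n^2$. In particular $\mu(\cG_n)\to1$, by \eqref{one}.

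Let $\hat c_y$ be the heat-bath flip rates of $e^Q\nu$, so that $\hat c_y\xi_y=\Phi(q_y)-\omega_y$. If the flips that leave $\cG_n$ are suppressed, these rates are reversible for $\mu'$. A suppressed flip would increase $V$. Hence
\[
E_{\mu'}\sum_y\hat c_y(\sigma_yV-V)\ge0 .
\]
Taylor's formula and $\|J\|_{\ell^2}\le C\eps$ bound the sum inside the expectation by
\[
p\sum_xq_x^{p-1}\Big(\sum_{y\ne x}J(x-y)\Phi(q_y)-q_x+h\Big)+C\eps^2\sum_x(|q_x|+\eps)^{p-2}.
\]
On $\cG_n$ we have $|q_y|\le r$ for all $y$. Also $|h|\le C\eps$. By the inequalities of H\"older and Young, the last display is at most $-cV+Cn^d\eps^p$ on $\cG_n$. Translation invariance now gives $E_{\mu'}q_x^p\le C\eps^p$.

Under $\mu'$ we have $S_x=\Phi(q_x)$ unless $\eta^x\notin\cG_n$. In that case $V^{1/p}\ge r-C\|J\|_{\ell^p}\ge r/2$, which has probability at most $Cn^d\eps^p\le C\delta_n^2$. This proves \eqref{one} for $\mu'$ and completes the proof of Theorem \ref{t1}.

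\subsection{Lower bounds}
The main point is that the bound of Theorem \ref{tree} is attained at every even order.

\begin{lemma}\label{nonzero}
Let $d\ge5$, $\lambda\ne0$ and $M\ge1$. Then $\max_{|A|=2M}|\kappa(A)|\ge cn^{-2M}$.
\end{lemma}

\begin{proof}
Here $\gamma=1$. By Theorem \ref{tree}, $\kappa(A)=O(n^{-2\lceil|A|/2\rceil})$ for each fixed finite $A\subset\mathbb Z^d$. Consider any subsequence along which $v(A)=\lim n^{|A|}\kappa(A)$ exists for all $A$ of even size. It suffices to show that $v$ does not vanish identically on the sets of size $2M$.

By Theorem \ref{tree}, $v(A)\to0$ when one point of $A$ tends to infinity, and
\begin{equation}\label{vgrad}
|v(A^{x,y})-v(A)|\le C\sum_T\prod_{e\in T}|e|^{1-d}.
\end{equation}
For $B$ of odd size, write $\nabla_{xy}v(B)=v(B\cup x)-v(B\cup y)$. Multiply \eqref{cum} by $n^{k-2}$ and pass to the limit. Only (c) and the products of even cumulants in (d) survive on the right side, and we get
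\begin{equation}\label{vinf}
-\Delta v(A)=\sum_{\substack{\{x,y\}\subset A\\x\sim y}}\Big[\frac\alpha d\one_{|A|=2}-\sum_{\substack{B\sqcup B'=A\setminus\{x,y\}\\|B|,\,|B'|\text{ odd}}}\nabla_{xy}v(B)\nabla_{xy}v(B')\Big].
\end{equation}

We need one fact about two particles. Suppose that $w$ is defined on $\mathbb Z^d\setminus\{0\}$, vanishes at infinity, and satisfies $-2\Delta'w=S$ with $S$ finitely supported. Define $w(0)$ as the average of $w$ over the neighbours of $0$. Then $-2\Delta_0w$ is finitely supported and has total mass $\sum S$. The Green function of $\mathbb Z^d$ is a positive multiple of $\|z\|^{2-d}$, up to an error $O(\|z\|^{-d})$ \cite[Theorem 4.3.1]{LL}. Hence there is $c_d>0$ such that, for fixed $x,y,z$,
\begin{equation}\label{dip}
\lim_{L\to\infty}L^{d-1}\big(w(x-Le_1-z)-w(y-Le_1-z)\big)=c_d\,(x_1-y_1)\sum S .
\end{equation}

Now let $B=\{L_ie_1+z_i;\ i=1,\dots,j\}$, with the $z_i$ fixed. Let $\Lim$ denote multiplication by $\prod_iL_i^{d-1}$, followed by the limits $L_j\to\infty,\dots,L_1\to\infty$ in this order, along a fixed free ultrafilter. We may assume that $L_1$ is large and that $L_{i+1}\ge4L_i$. Then the $i$-th point of $B$ is at distance at least $L_i/2$ from every other point considered. We claim that for odd $j$ and $x\sim y$,
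\begin{equation}\label{claim}
\Lim\nabla_{xy}v(B)=a_j(x_1-y_1),
\end{equation}
where
\[
a_1=2c_d\alpha,\qquad a_{j+1}=-2c_d\Sigma_j,\qquad\Sigma_j=\sum_{i\text{ odd}}\binom ji a_ia_{j-i}\quad(j\ge2\text{ even}).
\]
For $j=1$ this follows from \eqref{vinf} and \eqref{dip}.

Let $j\geq2$ be even, and assume \eqref{claim} for smaller odd indices. For $x\neq y$ put $w(x,y,z_1,\dots,z_j)=\Lim v(B\cup\{x,y\})$. To bound it, assume $x_1\le y_1$ and move $x$ to infinity along the points $x-se_1$, $s\geq0$. Root the trees in \eqref{vgrad} at $y$, and assign to every other vertex the edge to its parent. The increment at step $s$ is then at most $C(|x-y|+s)^{1-d}\prod_iL_i^{1-d}$. Summing over $s$ gives $|w|\le C|x-y|^{2-d}$.

Apply $\Lim$ to \eqref{vinf}. In the limit, $\Delta$ is the generator of two exclusion particles $x,y$ together with independent walks $z_i$. By the induction hypothesis, the right side becomes $-\Sigma_j\one(x-y=\pm e_1)$. This source is unchanged if we translate $x$ and $y$ together, or translate any $z_i$. The difference between $w$ and such a translate is therefore harmonic, and it is bounded by $C|x-y|^{2-d}$. Running the process shows that it vanishes.

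So $w$ is a function of $x-y$, and $-2\Delta'w=-\Sigma_j\one_{\{\pm e_1\}}$. Take one of the two particles as a new far point, whose limit is taken last. Then \eqref{dip} gives \eqref{claim} for $j+1$.

By induction, all terms of $\Sigma_j$ have the same sign, and $a_{2i-1}$ has the sign of $-(-\alpha)^i$. Hence $a_{2M-1}\ne0$, and $v$ does not vanish identically on the sets of size $2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} ii)]
Here $\eps=n^{-2}$. By \eqref{grade}, the coefficients of $u_x-s_x$ of degree $2M-1$ are $O(\eps^{M+1})$. Proposition \ref{main} and Lemma \ref{reg} iii) then give
\[
\hat U(A)=\kappa(A)+O(\eps^{M+1/2})\qquad\text{for }|A|=2M .
\]
By Lemma \ref{nonzero}, $|\hat U(A)|\ge cn^{-2M}$ for some $A$ of size $2M$. The same holds for its translates, of which there are at least $n^d/2M$.

Since $\deg P\le k<2M$, \eqref{riesz} gives $\|U-P\|_2\ge cn^{d/2-2M}$ and $\|U-P\|_4\le C\|U-P\|_2$. The Paley--Zygmund inequality and $\log f\simeq U$ prove the first bound.

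For the second bound, absorb the normalizing constant of $\nu^{P,\cG}$ into $P$. Then $2d_{\mathrm{TV}}(\mu,\nu^{P,\cG})=E|1-\one_{\cG}e^{P-\log f}|$, and the first bound applies.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
By Lemma \ref{block} i), the cumulant of order $r\ge3$ of $X^n(\varphi)$ is $O(n^{d-rd/2})$, which tends to zero. By Lemma \ref{cov}, the variance converges to the stated expression. So $X^n(\varphi)$ has the claimed Gaussian limit.

Since $\mathsf C\le C$, the Fourier coefficients of $X^n$ have uniformly bounded variances. Hence $E\|X^n\|_{\mathcal H^{-s'}}^2\le C$ for every $s'>d/2$. Taking $s'<s$ gives tightness in $\mathcal H^{-s}$. Finally, if $d\le3$, then $n^{d/2}|\rho_n-\rho_*|\le Cn^{d/2}\theta^2=Cn^{-d/6}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Order the sites of $B$, and let $m_x$ be the conditional mean of $\omega_x$ given the preceding sites of $B$. The chain rule, Jensen's inequality and \eqref{one} give
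\[
H(\mu_B|\nu_B)\le\sum_{x\in B}Em_x^2\le\sum_{x\in B}ES_x^2\le C|B|\delta_n .\qedhere
\]
\end{proof}

\section{Discussion}\label{s6}

\subsection*{The critical dimensions}
The thresholds have a simple interpretation. In high dimension, two neighbouring stirring particles react before separating with probability of order $n^{-2}$. Correlating $2M$ sites takes $M$ such events. The resulting interaction has size $n^{-2M}$ and appears at $n^d$ locations, so it contributes $n^{d-4M}$ to the variance of $\log f$. Lemma \ref{nonzero} shows that it never cancels. Smooth averages do not detect these interactions, which explains why Corollary \ref{c1} holds in every dimension.

\subsection*{What is not proved}
We do not prove matching lower bounds for the rates when $d\le4$. When $d<4\lfloor k/2\rfloor+4$ and $k\geq2$, Theorem \ref{t2} i) also gives an approximation in total variation, by restricting $e^{P_n}\nu$ to a set on which $|\log f-P_n|$ is small. The interaction and the set are given by explicit formulas only in Theorem \ref{t1}. We treat only the rates of \cite{GJMM}. For other rates one would first need a substitute for the duality used in Lemma \ref{dual}.

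\appendix

\section{An estimate for exclusion particles}

For sets $A,B$ of size $k$, let $\dist(A,B)$ be the minimum, over the bijections from $A$ to $B$, of the largest displacement in the sup norm. Put
\[
\langle S\rangle_L(A)=L^{-kd}\sum_{B:\ \dist(A,B)\le L}|S(B)| .
\]
Sums over $L$ run over the powers of $2$ in $[1,n]$.

\begin{lemma}\label{heat}
Let $s>0$, $n^2/2\le D\le2n^2$ and $u=(s-D\Delta)^{-1}S$. Then, for $x\sim y$,
\[
|u(A)|\le C\sum_L\frac{L^2}{n^2}\langle S\rangle_L(A),\qquad n|u(A^{x,y})-u(A)|\le C\sum_L\frac Ln\langle S\rangle_L(A).
\]
\end{lemma}

\begin{proof}
Let $p_t$ be the transition function of $\Delta$, which is symmetric. Put $\ell=\ell(t)=\min(n,\sqrt{1+t})$ and $A'=A^{x,y}$. We show that
\begin{equation}\label{hk}
p_t(A,B)+\ell\,|p_t(A,B)-p_t(A',B)|\le C\big(\ell+\dist(A,B)\big)^{-kd}.
\end{equation}
The right side is at most $C\sum_{L\ge\ell/2}L^{-kd}\one(\dist(A,B)\le L)$. The lemma then follows by integrating against $D^{-1}e^{-st/D}dt$. The bound on $p_t$ is a weak form of the estimates of \cite{La}. A coupling proof of a one-dimensional gradient bound is given in \cite{EFX}.

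\emph{Step 1: the transition function.} Liggett's inequality \cite[Proposition VIII.1.7]{Li} says that the probability that all particles lie in $B$ at time $t$ is at most the same probability for independent walks. Hence $p_t\le C\ell^{-kd}$. In the stirring construction each particle is a simple random walk. So all moments of $\dist(A,A_t)/\ell$ are bounded, where $A_t$ is the process started from $A$.

In the sum $p_{2t}(A,B)=\sum_{B'}p_t(A,B')p_t(B',B)$, the set $B'$ is at distance at least $\dist(A,B)/2$ from $A$ or from $B$. This proves the bound on $p_t$ in \eqref{hk}. We apply it to each pair of particles and sum over the bonds. It shows that $A_t$ contains two neighbouring sites with probability at most $C\ell^{-d}$, whatever $A$ is.

\emph{Step 2: a coupling.} We may assume $A'\neq A$. We couple the processes so that $A_t=B_t\cup X_t$ and $A'_t=B_t\cup X_t'$, where $X_t$ and $X'_t$ are single sites. After the first time $\tau$ at which $X_t=X_t'$, they move together. Before $\tau$, say that there is \emph{contact} if $X_t$ or $X_t'$ has a neighbour in $B_t$.
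\begin{itemize}
\item During contact, use the same stirring clocks in both processes. The only exception is a bond joining $X_t$ and $X_t'$, which gets independent clocks. The two discrepancies then move as independent walks.
\item Without contact, use the same clocks on the bonds that touch neither discrepancy. Move $X_t$ and $X_t'$ together in the coordinates in which they agree, and independently in the others.
\end{itemize}
Each nonzero coordinate of $X_t-X_t'$ is a simple random walk of rate $4$. A zero coordinate can move only during contact, and this never happens if $d=1$.

Let $V(t,z)$ be the probability that such a walk on $\mathbb Z/n\mathbb Z$, started at $z$, avoids $0$ up to time $t$. Then $V(t,\pm1)\le C(1+t)^{-1/2}$. Apply Dynkin's formula to $\sum_iV(t-s,(X_s-X_s')_i)$. For $\mathsf p(t)=\mathbb P(\tau>t)$ we get
\[
\mathsf p(t)\le C(1+t)^{-1/2}+C\one_{d\ge2}\int_0^t\mathbb P(\tau>s,\text{ contact at }s)\,(1+t-s)^{-1/2}ds .
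\]
Contact implies that $A_s$ or $A_s'$ contains two neighbouring sites. By Step 1 and the Markov property at time $s/2$, the probability in the integral is at most $C\mathsf p(s/2)\ell(s)^{-d}$.

Let $t\le n^2$. Inserting $\mathsf p\le1$ gives $\mathsf p(t)\le C(1+t)^{-1/2}\log(2+t)$. Inserting this bound in turn gives $\mathsf p(t)\le C(1+t)^{-1/2}$. Since $\mathsf p$ is nonincreasing, $\mathsf p(t)\le C/\ell$ for all $t$.

\emph{Step 3: the gradient.} Let $N=kd+1$ and $t\le n^2$. Split $[0,t]$ at the times $2^j$. By the Markov property and Minkowski's inequality,
\[
\big\|\one_{\tau>t}\dist(A,A_t)\big\|_{L^N}\le C+C\sum_{2^j<t}2^{j/2}\,\mathsf p(2^j)^{1/N}\le C\ell^{1-1/N}.
\]
Hence $\mathbb E[\one_{\tau>t}(1+\dist(A,A_t)/\ell)^N]\le C/\ell$, and the same holds for $A_t'$. This bound also holds for $t>n^2$, because $\dist\le n$. Finally,
\[
|p_{2t}(A,B)-p_{2t}(A',B)|\le\mathbb E\big[\one_{\tau>t}\big(p_t(A_t,B)+p_t(A_t',B)\big)\big].
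\]
Step 1 and the triangle inequality for $\dist$ complete the proof of \eqref{hk}.
\end{proof}

\end{document}
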